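# Universality of the modular-multiplicative diagonal

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the Zilber-Pink conjecture (ZP; see [3, 14, 16] and §2) for $X_{m,n}=Y(1)^m\times\mathbb G_{\rm m}^n$. We show that the whole conjecture is contained in one sequence of linear varieties, introduced by Pila and Tsimerman [13] to study multiplicative relations among singular moduli.

**1.1. Definition.** The *diagonal* $V_n\subset X_{n,n}$ is the set of $(x_1,\dots,x_n,t_1,\dots,t_n)$ with $x_i=t_i$ for all $i$.

A point of $V_n$ is an $n$-tuple of non-zero numbers, read both as $j$-invariants and as elements of $\mathbb C^\times$. It is atypical when its multiplicative rank and its number of non-CM isogeny classes add up to less than $n$. In [13], ZP is proved for $V_1$ and $V_2$ and reduced to two Diophantine problems for $V_3$.

**1.2. Theorem.** *ZP holds for all the diagonals $V_n$ if and only if it holds for every complex subvariety of every $X_{m,n}$.*

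Thus the diagonal problem contains both Zilber's conjecture on intersections with tori and ZP for all powers of the modular curve.

The geometry of the diagonals was expected to be trivial. Conjecture 7.11 of [13] asserts that every geodesic-optimal subvariety of $V_n$, and hence every optimal one, is defined by equating some coordinates and fixing others. This conjecture is false, and in fact every possible birational type occurs.

**1.3. Theorem.** *Every irreducible variety of positive dimension over $\overline{\mathbb Q}$ is birational to an optimal subvariety of some $V_n$.*

The restriction on the field is necessary, since optimal subvarieties of $V_n$ are defined over $\overline{\mathbb Q}$.

The proof of 1.2 also shows that each of the two unmixed conjectures need only be checked on the special subvarieties of the other. Here we view $\mathbb G_{\rm m}^N$ as an open subset of $Y(1)^N=\mathbb C^N$.

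**1.4. Theorem.**

1. *If ZP in $Y(1)^N$ holds for the closures of all torsion cosets of $\mathbb G_{\rm m}^N$, for all $N$, then it holds for all subvarieties of all $Y(1)^m$.*
2. *If ZP in $\mathbb G_{\rm m}^N$ holds for $M\cap\mathbb G_{\rm m}^N$, for all $N$ and all special $M\subset Y(1)^N$, then it holds for all subvarieties of all $\mathbb G_{\rm m}^n$.*

The finiteness theorem of [13] for singular moduli was extended to other modular functions by Fowler [6], and made effective for triples by Bilu, Gun and Tron [2]. For curves in $Y(1)^m$, ZP is known under an asymmetry hypothesis (Habegger–Pila [7]) or a degeneration hypothesis (Daw–Orr [5]). Papas [12] has proved it for $m=3$, by a method related to that of [11].

Our results are structural, and **they do not prove a new case of ZP**. In particular they leave open the case of two disjoint isogenies on a general curve in $Y(1)^4$. They show that this case, like every other, must be settled by any treatment of all the $V_n$.

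The proofs rest on a multiplicative identity among four $j$-invariants forming two 2-isogenous pairs. It lets us express addition through multiplication and isogeny. Encoding equations in configurations goes back to von Staudt, and underlies the universality theorems of Mnëv [10] and Vakil [15]. Here we must also control redundancy. Theorem 1.2 needs an encoding in which no relation is redundant, while Theorem 1.3 needs one which survives the loss of any single relation.

We recall the setting in §2 and give the identity in §3. Theorem 1.3 is proved in §4. Theorems 1.2 and 1.4 are proved in §6, using a construction in §5. Small counterexamples to the conjecture of [13] are in §7.

## 2. The Zilber-Pink setting

Subvarieties are closed and irreducible over $\mathbb C$. The coordinates on $X=X_{m,n}$ are $x_1,\dots,x_m,t_1,\dots,t_n$. Two elements $x,x'$ of a field of characteristic zero are *isogenous* if $\Phi_M(x,x')=0$ for some modular polynomial $\Phi_M$, $M\ge1$.

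**2.1. Definition.** A *special equation* is one of the form $\Phi_M(x_i,x_k)=0$ with $i\neq k$, or $x_i=\sigma$ with $\sigma$ a singular modulus, or $\prod t_i^{a_i}=1$. A *special subvariety* is an irreducible component of a set defined by special equations.

For a subvariety $A\subset X$, let $\langle A\rangle$ be the smallest special subvariety containing $A$. Regard the coordinates as functions on $A$. Let ${\rm cl}(A)$ be the number of isogeny classes among those $x_i$ which are not singular moduli, and let ${\rm rk}(A)$ be the rank of the group generated by the $t_i$. Then
$$\dim\langle A\rangle={\rm cl}(A)+{\rm rk}(A).$$

**2.2. Definition** ([8, 13]). The *defect* of $A$ is $\delta(A)=\dim\langle A\rangle-\dim A$. A subvariety $A$ of a subvariety $W\subset X$ is *atypical* if $\delta(A)<\dim X-\dim W$. It is *optimal* if $\delta(B)>\delta(A)$ for every subvariety $B$ with $A\subsetneq B\subset W$.

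**2.3. Conjecture (ZP for $W$).** The union of the atypical subvarieties of $W$ is a finite union of atypical subvarieties.

We identify $V_N$ with $\mathbb G_{\rm m}^N$. A subvariety $A\subset V_N$ is atypical exactly when $\delta(A)<N$.

**2.4. Lemma.** *Let $A\subset W$ be subvarieties of $X$.*

1. *If $A$ is a component of $W\cap\langle A\rangle$, then $\delta(A)\le\delta(B)$ whenever $A\subset B\subset W$.*
2. *If $A$ is not optimal, there is a subvariety $B$ with $A\subsetneq B\subset W$ and $\dim\langle B\rangle\le\dim\langle A\rangle+1$.*

**Proof.** Suppose $A\subset B$ and $\langle A\rangle\ne\langle B\rangle$. Some special equation holds on $A$ but not on $B$. Let $B'$ be a component, containing $A$, of its zero set in $B$. Then $\dim B'=\dim B-1$ and $\langle B'\rangle\subsetneq\langle B\rangle$, so $\delta(B')\le\delta(B)$.

For (1), repeat this step until the special closure is $\langle A\rangle$. The variety reached is then $A$.

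For (2), take $B\supsetneq A$ in $W$ of least dimension with $\delta(B)\le\delta(A)$. Either $\langle B\rangle=\langle A\rangle$, or $B'=A$ and so $\dim B=\dim A+1$. In both cases the inequality follows. ∎

We will also use the following fact. As $\Phi_M$ has leading coefficient $\pm1$ in each variable, *isogenous rational functions of one variable have the same set of poles*.

## 3. A multiplicative relation of level 2

Define rational functions of $f$ by
$$J_1=\frac{2^4(f+16)^3}{f^2},\quad J_2=\frac{2^8(f+1)^3}{f},\quad J_3=\frac{2^8\,15^3}{(f+1)^2(f+16)},\quad J_4=\frac{2^4\,15^3f^3}{(f+1)(f+16)^2}.$$
Let $C\subset\mathbb G_{\rm m}^4$ be the curve they parametrize.

**3.1. Proposition.**

1. *Each of $(J_1,J_2)$ and $(J_3,J_4)$ is a birational parametrization of the curve $\Phi_2=0$.*
2. *$C$ is an irreducible component of the set defined by*
$$\Phi_2(x_1,x_2)=\Phi_2(x_3,x_4)=0,\qquad x_1x_2x_3x_4=2^{24}15^6.\tag{3.2}$$
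3. *The group generated by $2,15,J_1,\dots,J_4$ has finite index in the group generated by $2,15,f,f+1,f+16$.*

**Proof.** The Hauptmodul $t=(\eta(z)/\eta(2z))^{24}$ of $X_0(2)$ satisfies the classical formulae (see [9])
$$j(z)=(t+256)^3/t^2,\qquad j(2z)=(t+16)^3/t.$$
Putting $t=16f$ gives (1) for $(J_1,J_2)$. Now let $f^*=-16(f+1)/(f+16)$. Then
$$f^*+1=\frac{-15f}{f+16},\qquad f^*+16=\frac{240}{f+16}.$$
Hence $J_3(f)=J_1(f^*)$ and $J_4(f)=J_2(f^*)$, which completes (1).

Multiplying the four functions gives the last equation in (3.2). The first two equations define an irreducible surface on which $x_1x_2x_3x_4$ is not constant. So (3.2) defines a set of dimension one, and (2) follows.

The exponent vectors of $J_1,J_2,J_3$ with respect to $f,f+1,f+16$ are $(-2,0,3)$, $(-1,3,0)$ and $(0,-2,-1)$. Their determinant is $12$, which proves (3). ∎

The constants will be supplied by the singular moduli
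$$\sigma_1=-2^{15},\qquad\sigma_2=-15^3,\qquad\sigma_3=2^4\,15^3,$$
of discriminants $-11$, $-7$ and $-12$. They are pairwise non-isogenous, and any two of them generate a group commensurable with $2^{\mathbb Z}15^{\mathbb Z}$.

## 4. Proof of Theorem 1.3

Let $W$ be as in the theorem and put $F=\mathbb C(W)$. All derivations are $\mathbb C$-linear. Put $K_\nu(f)=J_\nu(-1-f)$ for $1\le\nu\le4$.

Let $\Sigma\subset F\setminus\mathbb C$ be finite. List the elements
$$\sigma_1,\ \sigma_2,\ \sigma_3,\qquad J_\nu(f),\ K_\nu(f)\quad(f\in\Sigma,\ 1\le\nu\le4)$$
without repetition as $x_1,\dots,x_N$. They are the coordinate functions of a subvariety $A(\Sigma)\subset V_N$. By 3.1(1), its function field is $\mathbb C(\Sigma)$.

**4.1. Definition.** A map $D:\Sigma\to F$ is a *near-derivation* if there is $\omega\in F$ such that, for all integers $a_f,b_f$,
$$\prod_{f\in\Sigma}f^{a_f}(f+1)^{b_f}=1\quad\Longrightarrow\quad\sum_{f\in\Sigma}\Big(\frac{a_f}{f}+\frac{b_f}{f+1}\Big)Df\in\mathbb Q\omega .$$
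We call $\Sigma$ *stiff* if $\mathbb C(\Sigma)=F$ and every near-derivation on $\Sigma$ extends to a derivation of $F$.

By taking powers, the same implication holds when the product is any root of unity.

**4.2. Proposition.** *If $\Sigma$ is stiff, then $A=A(\Sigma)$ is optimal in $V_N$.*

**Proof.** Suppose not, and take $B\supsetneq A$ as in 2.4(2). The Zariski tangent space of $B$ at the $F$-point $(x_1,\dots,x_N)$ has dimension at least $\dim B>\dim A$. It therefore contains a vector $\xi\in F^N$ which is not of the form $(\partial x_1,\dots,\partial x_N)$ for a derivation $\partial$ of $F$. We will obtain a contradiction by constructing such a $\partial$.

Partition the coordinates into isogeny classes on $A$. Each $\sigma_i$ is a class by itself. Call a class *broken* if it splits into several classes on $B$, or if it is a $\sigma_i$ which is not constant on $B$. Each broken class contributes at least one to ${\rm cl}(B)-{\rm cl}(A)$. So we are in one of two cases:

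- (a) no class is broken, and ${\rm rk}(B)\le{\rm rk}(A)+1$;
- (b) exactly one class is broken, and ${\rm rk}(B)={\rm rk}(A)$.

The sum $\sum a_i\xi_i/x_i$ vanishes whenever $\prod x_i^{a_i}=1$ on $B$. Hence there is $\omega\in F$ such that this sum lies in $\mathbb Q\omega$ whenever $\prod x_i^{a_i}=1$ on $A$. In case (b) we take $\omega=0$.

Thus $x_i\mapsto\xi_i/x_i$ defines a $\mathbb Q$-linear map $\ell$ from the span of the $x_i$ in $F^\times\otimes\mathbb Q$ to $F/\mathbb Q\omega$. At least two of the $\sigma_i$ are constant on $B$, so $\ell(2)=\ell(15)=0$. In either case it follows that $\xi$ vanishes in all three singular coordinates.

Fix $f\in\Sigma$. We claim that there is $a\in F$ with the following property.

(∗) *For each of the eight functions $g=J_\nu,K_\nu$, the component of $\xi$ at the coordinate $g(f)$ is $a\,g'(f)$.*

The pairs $(J_1,J_2)$, $(J_3,J_4)$, $(K_1,K_2)$, $(K_3,K_4)$ have pole sets
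$$\{0,\infty\},\quad\{-1,-16\},\quad\{-1,\infty\},\quad\{0,15\},$$
so they lie in four different classes. A pair in an unbroken class satisfies a modular equation on $B$. This must be $\Phi_2=0$, since the pair is non-constant on $A$. By 3.1(1), such a pair has a *velocity*: an element $a\in F$ for which the formula in (∗) holds for both its members.

Writing $\doteq$ for equality up to a factor in $\pm2^{\mathbb Z}15^{\mathbb Z}$, we have
$$\prod_\nu J_\nu\doteq\prod_\nu K_\nu\doteq1,\qquad\frac{J_4}{J_3^2}\doteq\frac{K_4}{K_3^2}\doteq f^3(f+1)^3,\qquad J_2K_2\doteq f^2(f+1)^2.\tag{4.3}$$
The logarithmic derivatives of $J_1J_2$, $K_1K_2$, $J_2$, $K_2$ and $f(f+1)$ are respectively $3P$, $3P^*$, $Q$, $Q^*$ and $R$, where
$$P=\frac{f^2-16}{f(f+1)(f+16)},\qquad P^*=\frac{(f-3)(f+5)}{f(f+1)(f-15)},$$
$$Q=\frac{2f-1}{f(f+1)},\qquad Q^*=\frac{2f+3}{f(f+1)},\qquad R=\frac{2f+1}{f(f+1)}.$$

*Case (a).* Let $a,b,a^*,b^*$ be the velocities of the four pairs. Applying $\ell$ to (4.3) gives rational numbers $\lambda_i$ with
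$$(a-b)P=\lambda_1\omega,\qquad(a^*-b^*)P^*=\lambda_2\omega,\qquad(b-b^*)R=\lambda_3\omega,$$
$$aQ+a^*Q^*-(b+b^*)R=\lambda_4\omega.$$
As $Q+Q^*=2R$, the left side of the last equation equals
$$(a-b)Q+(a^*-b^*)Q^*+(b-b^*)(Q-R).$$
If $\omega\ne0$, we obtain
$$\lambda_1\frac{(2f-1)(f+16)}{f^2-16}+\lambda_2\frac{(2f+3)(f-15)}{(f-3)(f+5)}-\frac{2\lambda_3}{2f+1}=\lambda_4.$$
Since $f$ is transcendental over $\mathbb C$, the poles at $4$, $3$ and $-1/2$ force $\lambda_1=\lambda_2=\lambda_3=0$. So the four velocities agree, whether or not $\omega=0$. This gives (∗).

*Case (b).* Here $\ell$ takes values in $F$. By the symmetry $f\mapsto-1-f$ we may assume that both $J$-pairs are unbroken, with velocities $a$ and $b$. Then $(a-b)P=0$, so $a=b$. By 3.1(3),
$$\ell(f)=a/f,\qquad\ell(f+1)=a/(f+1).$$
At least one $K$-pair is unbroken. Applying $\ell$ to $K_2\doteq f^3/(f+1)$ or to $K_4/K_3^2$ shows that its velocity is $a$. Applying $\ell$ to $K_1$ or $K_3$ respectively then gives $\ell(f-15)=a/(f-15)$. Up to constants, every $K_\nu$ is a monomial in $f,f+1,f-15$. So (∗) holds in this case too.

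Put $Df=a$. By (∗) and 3.1(3), we have $\ell(f)=Df/f$ and $\ell(f+1)=Df/(f+1)$ modulo $\mathbb Q\omega$. Hence $D$ is a near-derivation, and it extends to a derivation $\partial$ of $F$. Now (∗) gives $\xi_i=\partial x_i$ for every $i$, a contradiction. ∎

**4.4. Proposition.** *There is a stiff set $\Sigma\subset\overline{\mathbb Q}(W)$.*

**Proof.** Choose non-constant generators $y_1,\dots,y_r$ of $\overline{\mathbb Q}(W)$. After adding suitable integers to them, we may assume that they are multiplicatively independent modulo constants.

Let $\mathcal O$ be the localization of $\mathbb C[Y_1,\dots,Y_r]$ at the kernel of $Y_i\mapsto y_i$, and write $p\mapsto\bar p$ for the residue map $\mathcal O\to F$. The maximal ideal of $\mathcal O$ is generated by finitely many polynomials with integer coefficients. Indeed, we may take generators for the ideal of the union of the Galois conjugates of the locus of $y$.

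Consider finite sets $S\subset\mathcal O\cap\overline{\mathbb Q}(Y)$ which contain the $Y_i$ and whose elements have non-constant residues. A near-derivation $D$ on $\bar S$ determines a derivation $\partial:\mathcal O\to F$ by $\partial Y_i=Dy_i$. Put
$$e(p)=D\bar p-\partial p\qquad(p\in S).$$
Call $S$ *good* if $e=0$ on $S$ for every near-derivation $D$. Call $p$ *attainable* if it lies in a good set. The $Y_i$ are attainable, and a finite union of good sets is good.

If $\prod_{p\in S}p^{a_p}(p+1)^{b_p}$ is a root of unity in $\mathcal O$, then $\partial$ kills it, and so
$$\sum_{p\in S}\Big(\frac{a_p}{\bar p}+\frac{b_p}{\bar p+1}\Big)e(p)\in\mathbb Q\omega.\tag{4.5}$$
We use this to enlarge good sets in four steps.

1. *If $p$ is attainable, so are $1/p$ and $-1-p$.*

   Adjoin either element $g$ to a good set containing $p$. Up to sign, $g$ and $g+1$ are monomials in $p$ and $p+1$. So $e(g)/\bar g$ and $e(g)/(\bar g+1)$ both lie in $\mathbb Q\omega$. As $\bar g$ is not constant, $e(g)=0$.

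2. *Let $p$ be attainable, and let $q$ be attainable or a primitive cube root of unity. Put*
$$g=-pq,\qquad h=-\frac{p(q+1)}{p+1}.$$
*If $\bar g,\bar h$ are non-constant and $1,\bar p,\bar p\bar q$ are linearly independent over $\mathbb Q$, then $g$ is attainable.*

   Adjoin $g$ and $h$ to a good set containing $p$, and also $q$ if $q$ is not constant. If $q$ is constant, then $q$ and $q+1$ are roots of unity. So (4.5) gives $e(g)=\lambda\omega\bar g$ and $e(h)=\lambda'\omega\bar h$ with $\lambda,\lambda'\in\mathbb Q$. We may assume $\omega\neq0$.

   We also have $g+1=(h+1)(p+1)$, an identity familiar from the five-term relation for the dilogarithm. By (4.5),
$$\lambda\frac{\bar g}{\bar g+1}-\lambda'\frac{\bar h}{\bar h+1}=\mu\in\mathbb Q.$$
   That is, $\lambda'\bar p+(\lambda'-\lambda+\mu)\bar p\bar q=\mu$. Hence $\lambda=\lambda'=0$, and the enlarged set is good.

   Taking $q$ constant shows that attainable elements are stable under multiplication by sixth roots of unity. By step 1 they are then also stable under $p\mapsto p\pm1$.

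3. *If $p,q$ are attainable and $\bar p\bar q$ is non-constant, then $pq$ is attainable.*

   Apply step 2 to $p$ and $cq$, where $c^6=1$. The residue $\bar h$ is constant for at most one $c$, since two such values would make $\bar p/(\bar p+1)$ constant. Linear dependence means that $c\bar p\bar q=\alpha+\beta\bar p$ with $\alpha,\beta\in\mathbb Q$ and $\beta\ne0$. Any two such values of $c$ have rational ratio, so there are at most two. Thus some $c$ is admissible, and $-cpq$ is attainable. So is $pq$.

4. *If $p,q$ are attainable and $\bar p+\bar q$ is non-constant, then $p+q$ is attainable.*

   Choose $c\in\{0,1\}$ with $(\bar p+c)/\bar q$ non-constant. Then apply the previous steps to
$$p+q=q\Big(\frac{p+c}{q}+1\Big)-c.$$

By step 3 and the choice of the $y_i$, every non-constant monomial in the $Y_i$ is attainable. Let $P$ be one of our generators of the maximal ideal. Write it as a sum of monomials with coefficients $\pm1$, allowing repetitions. For a suitable integer $k\ge1$, no partial sum of $kY_1+P$ has constant residue. Then $kY_1$ and $kY_1+P$ are attainable.

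Choose a good set $S$ containing these two elements for every generator $P$, and put $\Sigma=\bar S$. Let $D$ be a near-derivation on $\Sigma$. The elements $kY_1$ and $kY_1+P$ have the same residue, so $\partial P=0$. Hence $\partial$ kills the maximal ideal of $\mathcal O$ and induces a derivation of $F$. This derivation extends $D$, because $S$ is good. ∎

**4.6. Proof of Theorem 1.3.** Take $\Sigma$ as in 4.4. Then $A(\Sigma)$ is birational to $W$ over $\overline{\mathbb Q}$, and it is optimal by 4.2. ∎

## 5. Typical components

The varieties of §4 are themselves atypical, so Conjecture 2.3 for the ambient $V_N$ says nothing about their subvarieties. For Theorem 1.2 we need components of exactly the expected dimension.

A family of subvarieties of $Z$ is *dense* if its union is Zariski-dense in $Z$.

**5.1. Definition.** Let $Z\subset X_{m,n}$ and $Z'\subset X_{m',n'}$ be subvarieties. We call $Z'$ a *lift* of $Z$ if the following holds. For every dense family $\mathcal F$ in $Z$ there is a dense family $\mathcal F'$ in $Z'$ such that each $A'\in\mathcal F'$ satisfies, for some $A\in\mathcal F$,
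$$\dim Z'-\dim A'\le\dim Z-\dim A,$$
$${\rm cl}(Z')-{\rm cl}(A')\ge{\rm cl}(Z)-{\rm cl}(A),\qquad{\rm rk}(Z')-{\rm rk}(A')\ge{\rm rk}(Z)-{\rm rk}(A).$$

A lift of a lift is a lift. To check the last two inequalities we use the following observation: *adjoining coordinates cannot decrease the drop in ${\rm cl}$ or ${\rm rk}$ on passing to a subvariety*. Indeed, a new coordinate raises either count by at most one. If it does not raise the count on the variety, then it does not raise it on the subvariety.

**5.2. Proposition.** *Every subvariety $Z\subset X_{m,n}$ has a lift $\tilde Z\subset V_N$, for some $N$, such that $\delta(\tilde Z)=N$ and $\tilde Z$ is a component of $V_N\cap\langle\tilde Z\rangle$.*

**Proof.** *Reductions.* We first pass to $\overline{\mathbb Q}$ by spreading out (compare [1, 4]). Let $Z$ be defined over the algebraic closure of $\mathbb Q(\theta_1,\dots,\theta_e)$, with the $\theta_i$ algebraically independent. For a subvariety $A\subset Z$, let $A'\subset X_{m,n+e}$ be the smallest subvariety over $\overline{\mathbb Q}$ containing $A\times\{\theta\}$.

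Then $\dim A'\ge\dim A+e$, with equality for $A=Z$. The original coordinates satisfy the same special equations on $A$ and on $A'$. If the $A$ are dense in $Z$, the closure of the union of the $A'$ is defined over $\overline{\mathbb Q}$ and contains $Z\times\{\theta\}$, so it equals $Z'$. Thus $Z'$ is a lift of $Z$, and we may assume that $Z$ is defined over $\overline{\mathbb Q}$.

Next we delete each $t_i$ equal to $1$ on $Z$, each singular $x_i$, and all but one $x_i$ from each remaining isogeny class. This projection is finite on $Z$, and it preserves $\dim$, ${\rm cl}$ and ${\rm rk}$ for all subvarieties. So we may also assume that ${\rm cl}(Z)=m$ and that no $t_i$ is identically $1$. No $x_i$ is identically zero, as $0$ is a singular modulus.

*The construction.* Put $d=\dim Z$. Among the functions $x_i,t_i$ on $Z$, choose a maximal set $y_1,\dots,y_r$ such that $2,15,y_1,\dots,y_r$ are multiplicatively independent. Every coordinate has a positive power which is a monomial in $2,15,y_1,\dots,y_r$. So the locus $Y\subset\mathbb G_{\rm m}^r$ of $y$ has dimension $d$.

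As $Y$ is defined over $\overline{\mathbb Q}$, it is a component of the zero set of $r-d$ non-zero polynomials with integer coefficients. To find them, take a system of parameters at the corresponding prime of the polynomial ring over $\mathbb Q$.

We now list the coordinate functions of $\tilde Z$. They lie in a purely transcendental extension of $\mathbb C(Z)$. With new variables $w_1,\dots,w_n$, the *initial coordinates* are
$$x_1,\dots,x_m,\qquad\sigma_1,\ \sigma_2,\qquad w_1,\ w_1t_1,\ \dots,\ w_n,\ w_nt_n.$$

For each of the $r-d$ polynomials $P$ we add a *block* of coordinates. Write $P(y)=a_1+\dots+a_s$, where each $a_i$ is plus or minus a monomial in $y$. Take new variables $u,v_1,\dots,v_s$, and put
$$(b_1,\dots,b_{3s})=(v_1,a_1,v_2,a_2,\dots,v_s,a_s,-v_1,\dots,-v_s).$$
Starting from $p_0=u$, define for $1\le i\le3s$
$$p_i=p_{i-1}+b_i,\qquad q_i=p_{i-1}+16b_i,\qquad f_i=p_{i-1}/b_i.$$
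Then
$$f_i+1=p_i/b_i,\qquad f_i+16=q_i/b_i,\qquad p_{3s}=u+P(y)=p_0.$$
The block consists of the $13s+1$ functions
$$u,\ v_1,\dots,v_s,\qquad J_\nu(f_i)\quad(1\le i\le3s,\ 1\le\nu\le4).$$
Let $N$ be the total number of coordinates, and let $\tilde Z\subset V_N$ be their locus.

*$\tilde Z$ is a lift.* From a dense family in $Z$ we may discard the members on which some $x_i$ vanishes identically. For a remaining member $A$, the same formulae define a subvariety $\tilde A\subset\tilde Z$, and these form a dense family.

The $x_i$, the $t_i$ and the new variables can all be read off from the coordinates. Hence $\dim\tilde Z-\dim\tilde A=\dim Z-\dim A$. Each $x_i$ is a coordinate and each $t_i$ is a quotient of coordinates, so the other two inequalities follow from the observation before the proposition.

*The defect.* We have $\Phi_M(w_i,w_it_i)\ne0$ for all $M$, because $t_i\ne1$ and $\Phi_M$ is absolutely irreducible and non-linear for $M>1$. So the initial coordinates have $m+2n$ non-singular isogeny classes, rank $r+2+n$ and transcendence degree $d+n$. Their defect is
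$$(m+2+2n)+(r-d),$$
which exceeds their number by $r-d$.

Now adjoin a block. Let $K$ be the field generated over $\mathbb C$ by the earlier coordinates and $v_1,\dots,v_s$. We claim that the $6s$ monic linear polynomials
$$p_0,\dots,p_{3s-1},\ q_1,\dots,q_{3s}\in K[u]$$
are distinct. Their linear parts in the $v_i$ are
$$0,\quad v_1+\dots+v_i,\quad v_1+\dots+v_{i-1}+16v_i,\quad v_{i+1}+\dots+v_s\ (i<s),\quad-15v_i+v_{i+1}+\dots+v_s,$$
with $1\le i\le s$. These forms are distinct. Each occurs once, except $v_1+\dots+v_i$, which occurs for three polynomials $p$, $p+a_i$, $p+16a_i$. As $a_i\ne0$, the claim follows.

Up to commensurability, the block adjoins to the multiplicative group exactly the $v_i$ and these $6s$ polynomials, by 3.1(3). So it raises the rank by $7s$.

As functions of $u$, the pair $J_1(f_i),J_2(f_i)$ has poles at $\infty$ and at the root of $p_{i-1}$. The pair $J_3(f_i),J_4(f_i)$ has poles at the roots of $p_i$ and $q_i$. These $6s$ pole sets differ from one another and from the pole set $\{\infty\}$ of $u$. Counting also the $v_i$, the block raises the number of classes by $7s+1$.

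The block raises the dimension by $s+1$. So it raises the defect by
$$7s+(7s+1)-(s+1)=13s,$$
one less than its number of coordinates. There are $r-d$ blocks, and therefore $\delta(\tilde Z)=N$.

*$\tilde Z$ is a component.* Let $B$ be a subvariety with $\tilde Z\subset B\subset V_N\cap\langle\tilde Z\rangle$. Every special equation holding on $\tilde Z$ holds on $B$.

Let $\mathcal O$ be the local ring of $B$ at the generic point of $\tilde Z$. Let $\Gamma\subset\mathcal O^\times$ be the group of elements having a positive power which is a monomial in the coordinates. It contains $-1$, $2$ and $15$. The residue map is injective on $\Gamma$, since an element of its kernel has a power equal to $1$ on $B$, and so is a constant with residue $1$. We write $\hat g$ for the element of $\Gamma$ with residue $g$, when it exists. In particular $\hat y_i,\hat w_i,\hat u,\hat v_i,\hat b_i$ all exist.

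For each $f_i$, the four corresponding coordinates satisfy (3.2) on $B$. The image of $B$ under these coordinates is irreducible and contains a dense subset of $C$. By 3.1(2), it lies in $C$. By 3.1(1), the four coordinates therefore equal $J_\nu(\hat f_i)$ for some $\hat f_i\in\mathcal O$ with residue $f_i$. By 3.1(3), both $\hat f_i$ and $\hat f_i+1$ lie in $\Gamma$.

Injectivity now gives $\hat p_{i-1}=\hat f_i\hat b_i$ and $\hat p_i=(\hat f_i+1)\hat b_i$. Hence $\hat p_i=\hat p_{i-1}+\hat b_i$. Summing over $i$ and using $\hat p_{3s}=\hat p_0$, we find $P(\hat y)=0$.

This holds for every block. Since $Y$ is a component of the common zero set of the $P$, the map $\hat y$ sends $B$ into $Y$. All coordinates on $B$ are algebraic over the field generated by $\hat y$ and the lifts of the new variables. Thus $\dim B\le\dim\tilde Z$, and $B=\tilde Z$. ∎

## 6. Proof of Theorems 1.2 and 1.4

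**6.1. Lemma.** *The variety $\tilde Z$ of 5.2 lies in no atypical subvariety of $V_N$.*

**Proof.** If $\tilde Z\subset B\subset V_N$, then $\delta(B)\ge\delta(\tilde Z)=N$ by 2.4(1). ∎

**6.2. Proof of Theorem 1.2.** One implication is trivial. For the other, suppose that ZP fails for $W\subset X=X_{m,n}$. Consider the Zariski closure of the union of the atypical subvarieties of $W$. Some component $Z$ of this closure is not atypical. The atypical subvarieties $A$ of $W$ contained in $Z$ form a dense family in $Z$, and they satisfy
$$\delta(A)<\dim X-\dim W\le\delta(Z).$$

Take $\tilde Z\subset V_N$ as in 5.2. By 5.1, it has a dense family of subvarieties $\tilde A$ with
$$\delta(\tilde A)<\delta(\tilde Z)=N.$$
These are atypical in $V_N$. If ZP held for $V_N$, they would lie in finitely many atypical subvarieties, one of which would contain $\tilde Z$. This contradicts 6.1. So ZP fails for $V_N$. ∎

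**6.3. Proof of Theorem 1.4.** Suppose that ZP fails for some $W\subset Y(1)^m$, and keep the notation of 6.2. Let $G$ be the smallest torsion coset of $\mathbb G_{\rm m}^N$ containing $\tilde Z$. Here ${\rm cl}(A)-\dim A<{\rm cl}(Z)-\dim Z$, so 5.1 gives
$${\rm cl}(\tilde A)-\dim\tilde A<{\rm cl}(\tilde Z)-\dim\tilde Z=N-\dim G.$$
Thus the closures of the $\tilde A$ are atypical subvarieties of $\overline G\subset Y(1)^N$.

If ZP held for $\overline G$, there would be a subvariety $B$ with $\tilde Z\subset B\subset G$ and ${\rm cl}(B)-\dim B<N-\dim G$. As ${\rm rk}(B)\le\dim G$, this $B$ would be atypical in $V_N$, contradicting 6.1. This proves (1).

For (2), interchange ${\rm cl}$ and ${\rm rk}$, and replace $G$ by $M\cap\mathbb G_{\rm m}^N$, where $M$ is the smallest special subvariety of $Y(1)^N$ containing $\tilde Z$. ∎

## 7. On the atypical set of $V_n$

Conjecture 7.11 of [13] fails already for moderate $n$. Recall that the *geodesic defect* is computed like $\delta$, but counting only classes of non-constant coordinates and taking ranks modulo $\mathbb C^\times$. It defines *geodesic-optimal* subvarieties as in 2.2.

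**7.1. Example.** The eight functions $J_\nu(f),K_\nu(f)$ are distinct and non-constant. They lie in four isogeny classes. Modulo constants, they lie in the group generated by $f,f+1,f+16,f-15$. So they parametrize a curve in $V_8$ of geodesic defect at most $7$.

A maximal subvariety containing this curve and having geodesic defect at most $7$ is proper and geodesic-optimal. None of its coordinates is constant, and no two are equal. Thus the conjecture fails for $n=8$.

Since $\{f\}$ is a stiff subset of $\mathbb C(f)$, adjoining $\sigma_1,\sigma_2,\sigma_3$ to these eight functions gives an optimal curve in $V_{11}$.

**7.2. Example.** The sixteen functions $J_\nu(16^kf)$, with $1\le\nu\le4$ and $0\le k\le3$, are non-constant and have distinct divisors. They lie in at most eight isogeny classes, and in the group generated by
$$2,\quad15,\quad f,\quad f+16,\quad f+1,\quad16f+1,\quad16^2f+1,\quad16^3f+1.$$
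So they parametrize a curve in $V_{16}$ of defect at most $8+8-1=15$. This curve lies in a proper optimal subvariety whose coordinates are distinct and non-constant. Hence the "strongly optimal" components excluded by the conjecture also exist.

All our constructions come from the symmetry of the four points $0,\infty,-1,-16$ used in 3.1. This suggests a restricted form of the conjecture.

**7.3. Problem.** Is there an $M_0$, independent of $n$, with the following property? On every proper geodesic-optimal subvariety of $V_n$, either some coordinate is constant, or $\Phi_M(x_i,x_k)=0$ for some $i\ne k$ and some $M\le M_0$.

Example 7.1 shows that $M_0=1$ does not suffice.
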